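\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nt}{\widetilde{N}}

\begin{document}

\title{The obstruction to decomposing a blow up after looping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 57R19; Secondary 55Q50, 55P62, 57R65}
\keywords{blow up, loop space decomposition, open book, $J$-homomorphism}

\begin{abstract}
Huang and Theriault decomposed the based loop space of a blow up in terms of the
complement of its centre, in a stable range and at large primes. We identify a single map
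that obstructs this decomposition, integrally and in all dimensions. Its vanishing is
sufficient. For simply connected manifolds, its vanishing on a skeleton is also necessary
and sufficient for the two sides to have the same Postnikov section.

As applications, we extend the decomposition to the optimal stable range with no torsion
hypothesis, and to several classes of blow ups outside that range. We also show that it can
fail at every prime. For simply connected centres of a given dimension in the stable range,
the primes at which it always holds are determined, with at most one exception.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blowing up a submanifold is a basic source of complex and symplectic manifolds. Its effect
on rational homotopy type was determined in a stable range by Lambrechts and Stanley
\cite{LS}. Its effect on the based loop space was studied by Huang and Theriault
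\cite{HT1}, who found a product decomposition under restrictions on dimensions and primes.
In this paper we find the obstruction to their decomposition and use it to see how far the
restrictions can be removed.

The following data are fixed throughout. Let $N$ be a connected closed smooth manifold. Let
$B$ be a connected closed submanifold of dimension $l$ whose normal bundle $\nu$ is a
complex bundle of rank $n\geq 2$. Let $V$ be a closed tubular neighbourhood of $B$, so that
$\partial V$ is the sphere bundle of $\nu$, and let $N_c$ be the closure of
$N\setminus V$. The blow up $\Nt$ is the union of $N_c$ and the mapping cylinder of the
projectivization $\partial V\to P\nu$. Write $F$ for the homotopy fibre of
$\partial V\hookrightarrow N_c$. The decomposition in question is
\begin{equation}\label{dec}
\Omega\Nt\simeq S^1\times\Omega N_c\times\Omega\Sigma^2F.
\end{equation}

The main theorem of \cite{HT1} is for nilpotent manifolds, with $B$ being
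$(k-1)$-connected and $l\leq 2n-4$. It gives \eqref{dec} at an odd prime $p$ provided that
$p>\frac12(l-k)+1$, that $H_*(B;\Z)$ has no $p$-torsion, and that $(p-1)\nmid 2s$ whenever
$k+2\leq 4s\leq l+2$. The rational case with $l\leq 2n-4$ is \cite[Theorem 1.3]{HT1}. By
\cite[Theorem 1.7]{HT1}, the decomposition is integral if the scalar action
$\partial V\times S^1\to\partial V$ becomes homotopic to the projection in $N_c$. When $B$
is a point, \eqref{dec} is known integrally for even $n$ and away from $2$ for odd $n$
\cite{HT1,HT2,HT3}.

\medskip
\noindent\textbf{Results on the obstruction in Part \ref{part1}}.

Regard a point of $F$ as a path $\gamma$ in $N_c$ from the basepoint to $\partial V$. Let
$o_\gamma$ be the loop $t\mapsto e^{2\pi it}\gamma(1)$, and define
\[
\omega\colon F\longrightarrow\Omega N_c,\qquad
\omega(\gamma)=\gamma\cdot o_\gamma\cdot\gamma^{-1}.
\]
Let $R$ be a subring of $\Q$. A statement about loop spaces holds \emph{over $R$} if it
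holds after $R$-localizing their identity components. No nilpotence hypothesis is then
needed (see Section \ref{sec:conv}).

\begin{theorem}\label{criterion}
For any $l\geq0$, $n\geq2$ and $R\subseteq\Q$, the following hold.
\begin{itemize}
\item[(1)] The map $\omega$ is null homotopic over $R$ if and only if
$\Omega N_c\to\Omega\Nt$ has a left homotopy inverse over $R$. In that case \eqref{dec}
holds over $R$.
\item[(2)] Let $N$ be simply connected and $k\geq0$. The two sides of \eqref{dec} have
homotopy equivalent $k$-th Postnikov sections over $R$ if and only if $\omega$ is null
homotopic over $R$ on the $k$-skeleton of $F$.
\end{itemize}
In particular, if $N$ is simply connected then \eqref{dec} holds rationally if and only if
$\omega$ is rationally null homotopic.
\end{theorem}

Part (2) concerns arbitrary equivalences, which need not be compatible with any inclusion
or multiplication. So for simply connected $N$, the vanishing of $\omega$ is equivalent to
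\eqref{dec} unless $\omega$ is an essential phantom map.

\medskip
\noindent\textbf{Results on vanishing and non-vanishing in Part \ref{part2}}.

\begin{theorem}\label{vanishing}
The decomposition \eqref{dec} holds in each of the following cases.
\begin{itemize}
\item[(1)] If $l\leq 2n-3$, it holds after inverting $2$ and those odd primes $p$ such that
$H^i(B;\Z_{(p)})\neq0$ for some $i\equiv-2\bmod(2p-2)$.
\item[(2)] If $\nu$ is the restriction of a complex vector bundle over $N$, it holds
integrally for even $n$ and after inverting $2$ for odd $n$.
\item[(3)] If $c_{n-1}(\nu)$ lies in the ideal of $H^*(B;\Q)$ generated by the image of
$H^{>0}(N;\Q)$, it holds rationally.
\end{itemize}
\end{theorem}

Part (1) contains the main theorem of \cite{HT1}. Indeed, if $B$ is $(k-1)$-connected, a
degree $i$ as in (1) satisfies $i+2=4s$ with $(p-1)\mid 2s$ and $k+2\leq4s\leq l+2$. The
inequality on $p$ and the torsion hypothesis are removed, the range is larger, and only
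degrees that carry cohomology matter. Parts (2) and (3) have no dimension restriction.

\begin{example}[Complete intersections and K\"ahler manifolds]
Part (2) applies when $B$ is the zero locus of a transverse section of a complex vector
bundle. So \eqref{dec} is integral for the blow up of a complex projective space along any
connected smooth complete intersection of even complex codimension.

Now let $B$ be a complex submanifold of a compact K\"ahler manifold $N$. By the hard
Lefschetz theorem, every real class of $B$ of degree greater than $l/2$ is a multiple of
the K\"ahler class. So part (3) applies when $l<4n-4$, about twice the stable range.
\end{example}

One might hope that \eqref{dec} always holds, or at least that it is integral in the stable
range. Both statements are false.

\begin{theorem}\label{sharp}
There are blow ups as follows, with $N$ simply connected and $B$ a product of simply
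connected spheres.
\begin{itemize}
\item[(1)] For every $n\geq2$, one with $l=2n-2$ for which \eqref{dec} fails rationally.
\item[(2)] For every prime $p$ and every $l\geq2p-2$, one with $l\leq2n-4$ for which
\eqref{dec} fails at $p$. If $p=2$ then $\nu$ may be taken to be trivial.
\end{itemize}
\end{theorem}

Thus the range in Theorem \ref{vanishing}(1) is optimal for every $n$, and $2$ must be
inverted in Theorem \ref{vanishing}(2). The two theorems also give the optimal bound on
the prime.

\begin{corollary}\label{threshold}
Let $l\geq2$ and let $p$ be a prime with $l\neq2p-4$. Then \eqref{dec} holds at $p$ for all
blow ups along simply connected $l$-dimensional submanifolds with $l\leq2n-3$ if and only
if $p>\frac12l+1$.
\end{corollary}

We do not decide whether $\omega$ always vanishes at $p$ when $l=2p-4$. For $p=2$ this is
the case of $N\#\C P^n$ with $n$ odd.

Several ideas come from earlier work. The circle bundle over $\Nt$, and the use of the
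$J$-homomorphism to study its twisting, are from \cite{HT1,HT2}. The total space of that
bundle is an open book, and a rational analogue of the sufficiency in Theorem
\ref{criterion}(1) appears in the proof of \cite[Theorem 1.3]{HT4}. Our integral argument
adapts the Bott--Samelson computation of the homology of $\Omega\Sigma Y$ \cite{BS}. The
counting argument for necessity is modelled on Miyata's theorem \cite{My}, that a short
exact sequence of finitely generated modules over a commutative Noetherian ring splits if
its middle term is abstractly the sum of the other two.

\section{Conventions and localization}\label{sec:conv}

All spaces have the homotopy types of $CW$-complexes. We write $I=[0,1]$, $CY$ for the
reduced cone, $PY$ for the space of paths starting at the basepoint, and $P_kY$ for the
Postnikov section that retains $\pi_i$ for $i\leq k$. Relative homology of a map means
homology of its mapping cylinder relative to the source.

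The $R$-localization of a connected nilpotent space $Y$ is $Y_R$. We use its standard
properties \cite{HMR}, including the following one. If $L$ is a finite connected complex
and $Y$ is simply connected of finite type, then $[L,\Omega Y_R]$ is the $R$-localization
of a finitely generated nilpotent group. Its torsion elements form a finite subgroup, which
is the kernel of the map to $[L,\Omega Y_\Q]$.

Since $n\geq2$, the maps from $\partial V$ to $V$ and to $P\nu$ are isomorphisms on
$\pi_1$. By van Kampen's theorem, so are the maps from $N_c$ to $N$ and to $\Nt$. Also
$\Sigma^2F$ is simply connected. Hence the path components of the two sides of \eqref{dec}
correspond, and it suffices to compare identity components. If $N_c$ and $\Nt$ are
nilpotent, \eqref{dec} over $R$ gives the decomposition after localization in the usual
sense.

Let $X$ be the universal cover of $N_c$, and let $A\subset X$ be the preimage of
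$\partial V$. Then $A$ is the sphere bundle of the pullback of $\nu$ to a covering space of
$B$, so $S^1$ acts on $A$. Choose the basepoint in $A$. Path lifting identifies $F$ with
the space of paths in $X$ from the basepoint to $A$, and $\omega$ with a map
$F\to\Omega X$.

\part{The obstruction}\label{part1}

In Section \ref{sec:circle} we replace $\Nt$ by a space $E$ obtained by attaching
$X\times I$ to $X$. In Section \ref{sec:fibre} we compare the homotopy fibre of $X\to E$
with $\Omega\Sigma^2F$. Theorem \ref{criterion} is proved in Section \ref{sec:proof}.

\section{The circle bundle over a blow up}\label{sec:circle}

Put $M=X\times I$ and $M_0=(X\times\partial I)\cup(A\times I)$. Define
$\psi\colon M_0\to X$ by
\[
\psi(x,0)=\psi(x,1)=x,\qquad \psi(a,t)=e^{2\pi it}a,
\]
and let $E=X\cup_\psi M$. The following is a form of the circle bundle of
\cite[Section 6]{HT1}.

\begin{lemma}\label{circle}
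The space $E$ is simply connected, and the identity component of $\Omega\Nt$ is homotopy
equivalent to $S^1\times\Omega E$. Under this equivalence $\Omega N_c\to\Omega\Nt$
corresponds to $\Omega X\to\Omega E\subset S^1\times\Omega E$.
\end{lemma}

\begin{proof}
Glue $\partial V\times D^2$ to $N_c\times S^1$ by $(a,w)\mapsto(w^{-1}a,w)$ for $|w|=1$,
and call the result $\widetilde E$. The circle acts freely on $\widetilde E$, diagonally on
the first piece and through the second factor on the second piece. The quotient of the
first piece is the mapping cylinder of $\partial V\to P\nu$. So $\widetilde E\to\Nt$ is a
principal circle bundle, and $N_c\times\{1\}\subset\widetilde E$ lifts the inclusion of
$N_c$.

An orbit in $\partial V\times\{0\}$ lies in a sphere $S^{2n-1}$, so it is null homotopic.
Therefore $\pi_1\widetilde E\cong\pi_1\Nt$, and the connecting map $\Omega\Nt\to S^1$ has a
right homotopy inverse. This gives an equivalence $S^1\times\Omega\widetilde E\to\Omega\Nt$
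extending the looped bundle projection.

Collapsing $\partial V\times D^2$ to $\partial V$ shows that $\widetilde E$ is homotopy
equivalent to the quotient of $N_c\times S^1$ by the relations $(a,w)\sim(wa,1)$ for
$a\in\partial V$. As $N_c\to\widetilde E$ is an isomorphism on $\pi_1$, the universal cover
of this quotient is $E$.
\end{proof}

For a map $L\to F$, written $y\mapsto\gamma_y$, define
\[
\theta_L\colon L\times S^1\longrightarrow X,\qquad \theta_L(y,z)=z\gamma_y(1).
\]
Any map $L\to A$ that is null homotopic in $X$ lifts to $F$, and so defines $\theta_L$.

\begin{lemma}\label{free}
The composite $L\to F\xrightarrow{\omega}\Omega X_R$ is null homotopic if and only if
$\theta_L$ is null homotopic in $X_R$.
\end{lemma}

\begin{proof}
Let $\Lambda$ denote the free loop space. Shrinking the paths $\gamma_y$ to their endpoints
gives a homotopy from $L\to\Omega X\subset\Lambda X$ to the adjoint of $\theta_L$. The
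fibration $\Omega X_R\to\Lambda X_R\to X_R$ has a section. Hence a map to $\Omega X_R$ is
null homotopic exactly when it is null homotopic in $\Lambda X_R$.
\end{proof}

\section{The homotopy fibre of the inclusion of the complement}\label{sec:fibre}

In this section homology has coefficients in $R$. Put $X'=X_R$, and let $E'$ be obtained by
attaching $M$ to $X'$ along $M_0\xrightarrow{\psi}X\to X'$. The map $E\to E'$ is a homology
isomorphism of simply connected spaces. Let $Q\subset PE'$ consist of the paths ending in
$X'$. This is the homotopy fibre of $X'\to E'$, and it is connected and nilpotent.

The restriction of the fibration $PX\times I\to M$ to $M_0$ has total space
$(PX\times\partial I)\cup(F\times I)\simeq\Sigma F$. Choose a $CW$-model for $F$ and put
$D=\Sigma F$, a connected complex. We obtain a based map of pairs $(CD,D)\to(M,M_0)$ that
exhibits $D$ as the homotopy fibre of $M_0\to M$. Here the basepoint of $M$ lies in
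$X\times\{0\}$. Composing with $(M,M_0)\to(E',X')$ gives
\[
\chi\colon(CD,D)\longrightarrow(E',X').
\]
By the definition of $\psi$, the restriction $\delta\colon D\to X'$ of $\chi$ is adjoint to
$\omega\colon F\to\Omega X_R$. Following the rays of the cone lifts $\chi$ to
\[
\lambda\colon(CD,D)\longrightarrow(PE',Q),\qquad\lambda(s,d)(t)=\chi(st,d).
\]

Let $D'\subseteq D$ be a connected based subcomplex on which $\delta$ is null homotopic.
Deform $\chi$, as a based map of pairs, so that it sends $D'$ to the basepoint. It then
induces a map $\Sigma D'=CD'/D'\to E'$. Put $G=\Omega\Sigma D'$, and let
$u\colon G\to\Omega E'\subset Q$ be the loops on this map. The maps $u$ and $\lambda$ agree
on $D'$, so they define
\[
W=G\cup_{D'}D\longrightarrow Q.
\]

\begin{proposition}\label{compare}
Let $1\leq k\leq\infty$, and suppose that $D'$ contains all cells of $D$ of dimension less
than $k$. Then $H_i(Q,G)=0$ for $i<k$, and $H_i(Q,W)=0$ for $i\leq k$.
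\end{proposition}

The proof is an induction that uses the map
\[
\mu\colon(G\times CD,G\times D)\longrightarrow(PE',Q),\qquad
\mu(g,c)=u(g)\cdot\lambda(c).
\]

\begin{lemma}\label{step}
If $H_i(Q,G)=0$ for $i\leq r$, then $\mu_*$ is an isomorphism in degrees at most $r+1$ and
an epimorphism in degree $r+2$.
\end{lemma}

\begin{proof}
Keeping $u$ fixed and undoing the deformation of $\chi$ changes $\mu$ by a homotopy of
pairs. So we may assume that $\chi$ factors through $(M,M_0)$. Let $Q_M$ and $Q_0$ be the
pullbacks of $PE'\to E'$ to $M$ and $M_0$. Then $\mu$ factors through $(Q_M,Q_0)$. By
Mather's Cube Lemma \cite{Ma} and excision, $H_*(Q_M,Q_0)\cong H_*(PE',Q)$.

The inclusion $X\times\{0\}\to M$ is a homotopy equivalence, and $X\times\{0\}\to X'$ is
the localization of a simply connected space. Hence both maps
$Q_M\leftarrow Q_M|_{X\times\{0\}}\to Q$ are homology isomorphisms. They are compatible
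with the maps from $G$, so $H_i(Q_M,G)=0$ for $i\leq r$.

In the diagram
\[
\xymatrix{
G\times D\ar[r]\ar[d]&Q_0\ar[r]\ar[d]&M_0\ar[d]\\
G\times CD\ar[r]&Q_M\ar[r]&M}
\]
the right square and the outer rectangle are homotopy pullbacks, so the left square is one
too. Each column has homotopy fibre $D$, with trivial monodromy because $M$ is simply
connected. The relative Serre spectral sequence therefore takes the form
\[
E^2_{s,t}=H_s\bigl(Q_M,G;H_t(CD,D)\bigr),
\]
and it converges to the homology of the mapping cone of $\mu$ on relative chains. The
$E^2$-term vanishes for $s\leq r$, and for $t\leq1$ since $D$ is connected. So it vanishes
in total degrees at most $r+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
For $Y=D$ or $D'$, let $K_i(Y)$ be the kernel of $H_i(G\times Y)\to H_i(G)$. It is
isomorphic to $H_{i+1}(G\times CY,G\times Y)$. The map $\mu$ induces a map of exact
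sequences
\[
\xymatrix@C=1.1pc{
K_i(D')\ar[r]\ar[d]&K_i(D)\ar[r]\ar[d]&H_i(G\times D,G\times D')\ar[r]\ar[d]
 &K_{i-1}(D')\ar[r]\ar[d]&K_{i-1}(D)\ar[d]\\
\widetilde H_i(G)\ar[r]&\widetilde H_i(Q)\ar[r]&H_i(Q,G)\ar[r]
 &\widetilde H_{i-1}(G)\ar[r]&\widetilde H_{i-1}(Q).}
\]
The first and fourth vertical maps are isomorphisms. This is the classical fact \cite{BS}
that $(G\times CD',G\times D')\to(P\Sigma D',G)$ is a homology isomorphism.

Suppose that $H_i(Q,G)=0$ for $i\leq r$. This holds for $r=0$, as $G$ and $Q$ are
connected. Take $i=r+1$ in the diagram. By Lemma \ref{step}, the second vertical map is
onto and the fifth is injective. Hence the third is onto.

If $r+1<k$, the source of the third map is zero. By induction, $H_i(Q,G)=0$ for $i<k$. If
$k$ is finite, take $r=k-1$. Since $G$ is connected, the source is then
$H_k(D,D')\cong H_k(W,G)$. So $H_k(W,G)\to H_k(Q,G)$ is onto. As $H_i(W,G)=0$ for $i<k$,
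the exact sequence of the triple $(Q,W,G)$ completes the proof.
\end{proof}

\section{The loop space decomposition and its converse}\label{sec:proof}

We keep the notation of Section \ref{sec:fibre}. Localizing gives a homotopy fibration
sequence
\begin{equation}\label{seq}
\Omega X_R\longrightarrow\Omega E_R\longrightarrow Q_R\longrightarrow X_R
\longrightarrow E_R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}(1)]
Suppose that $\omega$ is null homotopic over $R$, and take $D'=D$. Then
$G=\Omega\Sigma^2F$, and $G_R\to Q_R$ is a homotopy equivalence by Proposition
\ref{compare}. This map factors through $\Omega E_R$. By the exact homotopy sequence of
\eqref{seq}, loop multiplication gives a homotopy equivalence
\begin{equation}\label{mult}
G_R\times\Omega X_R\longrightarrow\Omega E_R.
\end{equation}
With Lemma \ref{circle}, this gives both \eqref{dec} and the left homotopy inverse.

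Conversely, suppose that $\Omega N_c\to\Omega\Nt$ has a left homotopy inverse over $R$.
Then so does $\Omega X_R\to\Omega E_R$. Together with $\Omega E_R\to Q_R$, this inverse
defines a homotopy equivalence $\Omega E_R\to\Omega X_R\times Q_R$. Thus
$\Omega E_R\to Q_R$ has a right homotopy inverse, and $Q_R\to X_R$ is null homotopic. But
$\delta$ factors through this map by means of $\lambda$. So $\delta$ and its adjoint
$\omega$ are null homotopic.
\end{proof}

Now let $N$ be simply connected, so that $X=N_c$. Then $F$ is connected. It fibres over the
finite complex $\partial V$ with fibre $\Omega X$, so we may choose its model to have one
vertex and finite skeleta $F_k$. The $(k+1)$-skeleton of $D$ is $\Sigma F_k$. The space $D$
is simply connected, so the pairs $(M,M_0)$ and $(E',X')$ are $2$-connected and $Q$ is
simply connected. When $D'$ is a skeleton, $G$ and $W$ are simply connected as well.

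\begin{lemma}\label{post}
If $k\geq1$ and $\omega$ is null homotopic over $R$ on $F_{k-1}$, then
$P_kQ_R\simeq P_k(\Omega\Sigma^2F)_R$.
\end{lemma}

\begin{proof}
Take $D'=\Sigma F_{k-1}$, the $k$-skeleton of $D$. By Proposition \ref{compare}, the map
$W_R\to Q_R$ is $(k+1)$-connected. In the James construction, $\Omega\Sigma D$ is obtained
from $W$ by attaching products of at least two positive dimensional cells of $D$, one of
which is not in $D'$. So $W\to\Omega\Sigma D$ is also $(k+1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(2)]
Suppose that $\omega$ is null homotopic over $R$ on $F_k$, and take $D'=\Sigma F_k$. Then
$G\to\Omega\Sigma^2F$ is $(k+1)$-connected, and by Proposition \ref{compare} so is
$G_R\to Q_R$. The exact homotopy sequence of \eqref{seq} shows that \eqref{mult} is an
isomorphism on $\pi_i$ for $i\leq k$. By Lemma \ref{circle}, the $k$-th Postnikov sections
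agree.

We prove the converse by induction on $k$, the case $k=0$ being trivial. Suppose that the
$k$-th Postnikov sections agree. By induction $\omega$ is null homotopic over $R$ on
$F_{k-1}$. Lemmas \ref{circle} and \ref{post} then give some homotopy equivalence
\begin{equation}\label{abstract}
P_k(S^1_R\times\Omega E_R)\simeq P_k(S^1_R\times\Omega X_R\times Q_R).
\end{equation}
Put $L=F_k$ and consider the homomorphism
\[
\phi\colon[L,\Omega X_R]\longrightarrow[L,\Omega E_R].
\]
The class of $\omega|_L$ lies in $\ker\phi$, because $\delta$ extends over $CD$ in $E'$. It
therefore suffices to show that $\phi$ is injective.

First we compare ranks. By \eqref{abstract}, for $i\leq k$ the rank of $\pi_i\Omega E_R$ is
the sum of the ranks of $\pi_i\Omega X_R$ and $\pi_iQ_R$, and all three are finite. By
\eqref{seq}, the map $\pi_i(X)\otimes\Q\to\pi_i(E)\otimes\Q$ is injective for $i\leq k+1$.
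Rationally, $\Sigma L$ is a wedge of spheres of dimensions at most $k+1$. Hence
$[L,\Omega X_\Q]\to[L,\Omega E_\Q]$ is injective. Consequently, an element is torsion
whenever its image under $\phi$ is torsion. In particular, $\ker\phi$ is finite.

Next we count torsion. For a connected nilpotent space $Y$, let $t(Y)$ be the number of
classes in $[L,Y]$ that become trivial in $[L,Y_\Q]$. This number depends only on the
homotopy type of $P_kY$, and it is multiplicative on products. By Section \ref{sec:conv},
$t(\Omega X_R)$ and $t(\Omega E_R)$ are the finite orders of the torsion subgroups of the
source and target of $\phi$. By Lemma \ref{post}, $t(Q_R)$ is finite too. As $t(S^1_R)=1$,
\eqref{abstract} gives
\begin{equation}\label{count}
t(\Omega E_R)=t(\Omega X_R)\,t(Q_R).
\end{equation}

On the other hand, torsion elements of $[L,\Omega E_R]$ map to rationally trivial classes
in $[L,Q_R]$. By \eqref{seq}, two of them with the same image differ by an element of
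$\operatorname{im}\phi$. That element is torsion, so it is the image of a torsion element.
Therefore
\[
t(\Omega E_R)\leq\frac{t(\Omega X_R)}{|\ker\phi|}\;t(Q_R).
\]
Comparison with \eqref{count} shows that $\ker\phi$ is trivial.

Finally, $\Omega X_\Q$ is a product of rational Eilenberg--Mac Lane spaces. So a map
$F\to\Omega X_\Q$ that is null homotopic on every skeleton is null homotopic. This gives
the last assertion of the theorem.
\end{proof}

\part{Vanishing and non-vanishing of the obstruction}\label{part2}

In Section \ref{sec:vanish} we show that $\omega$ vanishes under the hypotheses of Theorem
\ref{vanishing}. In Section \ref{sec:examples} we construct blow ups for which it does not,
and prove Theorem \ref{sharp} and Corollary \ref{threshold}.

\section{Blow ups that decompose}\label{sec:vanish}

Let $\nu_F$ be the pullback of $\nu$ along $F\to\partial V\to B$. Its sphere bundle
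$S\nu_F$ maps to $A$, and has a tautological section $s$ given by $\gamma\mapsto\gamma(1)$.
Let $\Gamma$ be the space of sections of $S\nu_F$, and let $o\in\pi_1(\Gamma,s)$ be the
class of the loop $z\mapsto zs$.

\begin{lemma}\label{order}
If $o^q=1$ for a positive integer $q$ that is invertible in $R$, then $\omega$ is null
homotopic over $R$.
\end{lemma}

\begin{proof}
The $q$-th power of $\omega$ is homotopic to
$\gamma\mapsto\gamma\cdot o_\gamma^q\cdot\gamma^{-1}$. A null homotopy of $o^q$ deforms this
to $\gamma\mapsto\gamma\cdot\gamma^{-1}$, which is null homotopic. The $q$-th power map of
$\Omega X_R$ is a homotopy equivalence, so $\omega$ is null homotopic over $R$.
\end{proof}

\begin{lemma}\label{euler}
Let $\xi$ be a complex bundle of rank $n$ over $L$ with a unit section $s$. Let
$U\in H^{2n-1}(S\xi,s(L);\Z)$ restrict to the orientation class of each fibre. Then the map
$L\times S^1\to S\xi$ given by $(y,z)\mapsto zs(y)$ pulls $U$ back to
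$\pm c_{n-1}(\xi)\times\iota$, where $\iota$ generates $H^1(S^1;\Z)$.
\end{lemma}

\begin{proof}
Write $\xi=\C s\oplus\xi'$. Then $S\xi/s(L)$ is the Thom space of $\R\oplus\xi'$, with Thom
class $\pm U$. The given map induces the inclusion of the Thom space of the trivial summand
$\R$. This inclusion pulls the Thom class back to the product of the Thom class of $\R$
with the Euler class $e(\xi')=c_{n-1}(\xi')=c_{n-1}(\xi)$.
\end{proof}

Let $SG(r)$ be the monoid of degree one self-maps of $S^{r-1}$, and let $SG$ be the colimit
over $r$. We use the classical fact that the pair $(SG,SG(r))$ is $(r-1)$-connected for
$r\geq3$. For a finite connected complex $Y$, let $J\colon\widetilde K(Y)\to[Y,BSG]$ take a
complex bundle to its stable spherical fibration. The Adams conjecture, proved by Quillen
\cite{Q}, states that $J(\Psi^ky-y)$ is annihilated by a power of $k$ for every
$y\in\widetilde K(Y)$. Here $\Psi^k$ is the Adams operation.

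\begin{proof}[Proof of Theorem \ref{vanishing}]
In each case we show that $\omega$ is null homotopic and apply Theorem \ref{criterion}(1).

(1) Let $\operatorname{aut}_B(\partial V)$ be the monoid of fibrewise degree one self-maps
of $\partial V$. Scalar multiplication defines
$\tau\in\pi_1\operatorname{aut}_B(\partial V)$, and $o$ is the image of $\tau$ under
evaluation on $s$. By Lemma \ref{order}, it suffices to show that $\tau$ has finite order,
divisible only by the primes that have been inverted.

Choose a complex bundle $\nu^\perp$ with $\nu\oplus\nu^\perp$ trivial. Taking the fibrewise
join with the identity of $S\nu^\perp$, and then stabilizing, gives a homomorphism
\[
\pi_1\operatorname{aut}_B(\partial V)\longrightarrow\pi_1\operatorname{Map}(B,SG)
\cong[Y,BSG],\qquad Y=\Sigma^2(B_+).
\]
It is induced by a map of bundles over $B$ that is $SG(2n)\to SG$ on fibres. This map is
$(2n-1)$-connected and $\dim(B\times D^2)=l+2\leq2n-1$, so the homomorphism is injective.
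Its target is a finite abelian group. The image of $\tau$ is represented by a loop of maps
from $B$ to a unitary group, acting by $z$ on $\nu$ and trivially on $\nu^\perp$. It is
therefore $J(x)$ for some $x\in\widetilde K(Y)$.

Let $p$ be an odd prime that has not been inverted, and let $k$ be a primitive root modulo
$p$. The skeletal filtration of $\widetilde K(Y)\otimes\Z_{(p)}$ is finite. Its quotients
are subquotients of the groups $H^{2i}(Y;\Z_{(p)})\cong H^{2i-2}(B;\Z_{(p)})$ for $i\geq1$,
and $\Psi^k-1$ acts on them as $k^i-1$. If $(p-1)\mid i$, the group is zero by hypothesis.
Otherwise $k^i-1$ is a unit in $\Z_{(p)}$. Hence $\Psi^k-1$ is bijective on
$\widetilde K(Y)\otimes\Z_{(p)}$. Thus $qx=\Psi^ky-y$ for some $y$ and some $q$ prime to
$p$. By the Adams conjecture, the order of $J(x)$ is prime to $p$.

(2) The composite $F\to\partial V\to B\to N$ is null homotopic, so $\nu_F$ is a trivial
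complex bundle. A trivialization gives an action of $SO(2n)$ on $\Gamma$, and $o$ is the
image of the loop of scalar matrices. This loop is $n$ times the generator of
$\pi_1SO(2n)\cong\Z/2$. So $o^2=1$, and $o=1$ if $n$ is even. Apply Lemma \ref{order}.

(3) Classes of positive degree on $N$ vanish on $F$, so $c_{n-1}(\nu_F)=0$ rationally. The
projection and the class $U$ of Lemma \ref{euler} define a rational homology isomorphism
\[
\kappa\colon S\nu_F\longrightarrow F\times K(\Q,2n-1).
\]
Hence $S\nu_F\to A\to X_\Q$ factors through $\kappa$ up to homotopy. By Lemma \ref{euler},
the second component of the composite
$F\times S^1\to S\nu_F\to F\times K(\Q,2n-1)$ is null homotopic. So
$\theta_F\colon F\times S^1\to X_\Q$ factors through the projection to $F$, up to homotopy.
Its restriction to $F\times\{1\}$ is null homotopic, and hence so is $\theta_F$. Apply
Lemma \ref{free}.
\end{proof}

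\section{Blow ups that do not decompose}\label{sec:examples}

In this section $N$ is simply connected. By Theorem \ref{criterion}(2) and Lemma
\ref{free}, to show that \eqref{dec} fails over $R$ it suffices to find a finite complex
$L$ and a map $L\to\partial V$ with two properties. The map must be null homotopic in
$N_c$, and $\theta_L$ must be essential in $(N_c)_R$.

\medskip
\noindent\textbf{Rational examples}.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Embed $B=(S^2)^{n-1}$ as a hypersurface of $S^{2n-1}$, and use the equatorial inclusions
$S^{2n-1}\subset S^{2n}\subset N=S^{4n-2}$. The normal bundle of $B$ in $N$ is trivial of
real rank $2n$, and so is $TB\oplus\R^2$. We may therefore give it the complex structure
$\nu=TB\oplus\C$. Then $c_{n-1}(\nu)$ evaluates to $\pm2^{n-1}$ on $B$.

Let $s\colon B\to\partial V$ push $B$ into an open hemisphere of $S^{2n}$. This section is
null homotopic in $N\setminus B\simeq N_c$, so we take $L=B$. Since $H^{2n}(N;\Z)=0$, the
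Thom class in $H^{2n}(N,N_c;\Z)$ is the coboundary of a class $w\in H^{2n-1}(N_c;\Z)$. The
restriction of $w$ to $\partial V$ is a generator on each fibre, and vanishes on $s(B)$ for
dimensional reasons. By Lemma \ref{euler},
$\theta_L^*(w)=\pm c_{n-1}(\nu)\times\iota$. So $\theta_L$ is rationally essential.
\end{proof}

\medskip
\noindent\textbf{Local examples}.
Fix a prime $p$ and put $j=2p-4$. Let $T=S^j$ if $p$ is odd, and let $T$ be a point if
$p=2$. Let $\alpha$ generate the $p$-component of the stable stem $\pi^s_{j+1}$. Thus
$\alpha=\eta$ if $p=2$ and $\alpha=\alpha_1$ otherwise. In both cases $\alpha$ is in the
image of the $J$-homomorphism \cite{A}. Write $m=2n-1$. For a based map
$g\colon S^m\to SO(k+1)$, define $\bar g\colon S^m\to S^k$ by $\bar g(v)=g(v)y_0$, where
$y_0$ is the basepoint of $S^k$.

\begin{proposition}\label{construct}
Let $k\geq2$ and $j+k\leq2n-4$, and assume that $n$ is odd if $p=2$. Suppose that
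$\bar g\circ\alpha\neq0$ in $\pi_{m+j+1}(S^k)$. Then there is a simply connected $N$
containing $B=T\times S^k$, with $\nu$ of rank $n$, for which \eqref{dec} fails at $p$. It
also fails at $p$ for $B\times S^r\subset N\times S^r$ whenever $r\geq2$. If $p=2$ then
$\nu$ is trivial.
\end{proposition}

\begin{proof}
\emph{The manifolds.} Take $g$ to be smooth. Form the sphere bundle over $S^{2n}$
\[
N_1=(S^k\times D^{2n}_+)\cup(S^k\times D^{2n}_-),
\]
in which a boundary point $(y,v)$ of the first piece is glued to $(g(v)y,v)$ in the second.
If $p=2$, put $N=N_1$. If $p$ is odd, choose a closed disc $\Delta$ of codimension zero in
the interior of $S^k\times D^{2n}_-$, disjoint from $\{y_0\}\times D^{2n}_-$, and put
\[
N=\bigl(S^j\times(N_1\setminus\operatorname{int}\Delta)\bigr)
\cup\bigl(D^{j+1}\times\partial\Delta\bigr).
\]
This is a gyration of $N_1$ in the sense of \cite{HT2}. In both cases $N$ is simply
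connected. Let $V=T\times S^k\times D^{2n}_+$ and $B=T\times S^k\times\{0\}$.

The complement $N_c$ is a subspace of $D^{j+1}\times S^k\times D^{2n}_-$. Projection
therefore gives a map $\rho\colon N_c\to S^k$, with $\rho(x,y,v)=g(v)y$ on $\partial V$.
Put $L=T\times S^m$ and consider
\[
L\longrightarrow\partial V,\qquad(x,v)\longmapsto(x,g(v)^{-1}y_0,v).
\]
Its image lies in $T\times\{y_0\}\times D^{2n}_-$, which contracts in $N_c$. This is clear
for $p=2$. For odd $p$, first shrink the disc to a point. Then slide $S^j$ to
$S^j\times\{d\}$ for some $d\in\partial\Delta$, where it bounds $D^{j+1}\times\{d\}$.

\emph{The complex structure.} We give the normal bundle $B\times\R^{2n}$ a family of
orthogonal complex structures depending only on $x\in T$. Write $\tau(x,z)\in SO(2n)$ for
multiplication by $z\in S^1$ over $x$. We claim that the family can be chosen so that, for
some $e\geq1$, the map $(x,z)\mapsto\tau(x,z^e)$ is homotopic to a composite
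\[
T\times S^1\longrightarrow S^{j+1}\xrightarrow{\ w\ }SO(m)\subset SO(m+1).
\]
Here the first map collapses onto the top cell, and the $p$-component of $J(w)$ is a
nonzero multiple of $\alpha$.

If $p=2$, take the standard structure and $e=1$. As $n$ is odd, the scalar loop generates
$\pi_1SO(2n)$, so $J(w)=\eta$.

If $p$ is odd, we use Bott's theorem \cite[\S24]{Mi}. Sending a complex structure to the
path $t\mapsto e^{\pi it}$ from the identity to its negative gives an isomorphism
$\pi_j(O(2n)/U(n))\cong\pi_{j+1}SO(2n)$ for $j\leq2n-4$. This group is $\Z$, since
$j+1\equiv3\bmod4$. Choose a smooth family representing a generator. The full turn
$t\mapsto e^{2\pi it}$ is the half turn followed by its negative. So the class of $\tau$ in
\[
\pi_1\operatorname{Map}(S^j,SO(2n))\cong\pi_1SO(2n)\oplus\pi_{j+1}SO(2n)
\]
has second component twice a generator. Taking $e=2$ kills the first component and makes
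the second four times a generator. This class lifts to $SO(m)$ because $j+1<m$, and the
claim follows.

\emph{The obstruction.} We have
\[
\rho\theta_L(x,v,z^e)=g\bigl(\tau(x,z^e)v\bigr)\,g(v)^{-1}y_0.
\]
By the claim, this map is homotopic to the one induced on $T\times S^1\times S^m$ by
\[
\Phi\colon S^{j+1}\times S^m\longrightarrow S^k,\qquad
\Phi(b,v)=g\bigl(w(b)v\bigr)\,g(v)^{-1}y_0.
\]
The maps $(b,v)\mapsto w(b)v$ and $(b,v)\mapsto v$ agree on $S^{j+1}\vee S^m$. Their
separation element in $\pi_{m+j+1}(S^m)$ is $\pm J(w)$. After composition with $g$ it
becomes $\pm g\circ J(w)$, and it is unchanged when both maps are multiplied by
$g(v)^{-1}$. Now evaluate at $y_0$. The first map becomes $\Phi$ and the second becomes
constant. Therefore $\Phi$ is the collapse onto the top cell followed by
$\pm\bar g\circ J(w)$, which is nonzero at $p$.

The attaching map of the top cell of a product of spheres has trivial suspension. So the
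collapse induces an injection
$\pi_{m+j+1}(S^k_{(p)})\to[T\times S^1\times S^m,S^k_{(p)}]$. Hence $\theta_L$ is essential
at $p$. After taking the product with $S^r$, the same $L$ works, with $\rho$ preceded by
the projection $N_c\times S^r\to N_c$.
\end{proof}

It remains to find suitable maps $g$. We use the following known facts.
\begin{itemize}
\item[(a)] The Adams elements $\mu_{8i+1}\in\pi^s_{8i+1}$ satisfy $\eta^2\mu_{8i+1}\neq0$
\cite[\S12]{A}, and they may be chosen to desuspend to $S^3$ \cite{C}.
\item[(b)] For odd $p$, put $b=2p(p-1)-2$. The element $\beta_1\in\pi^s_b$ has order $p$,
desuspends to $S^{2p-1}$, and satisfies $\alpha_1\beta_1^2\neq0$; see \cite{T2} and
\cite[\S4.4]{R}.
\item[(c)] For odd $p$ and $i>2p+1$ there is an exact sequence of $p$-components
\[
\pi_i(S^3)\xrightarrow{\ H\ }\pi_i(S^{2p+1})\xrightarrow{\ \partial\ }
\pi_{i-2}(S^{2p-1}).
\]
Here $H$ is induced by the James--Hopf map $\Omega S^3\to\Omega S^{2p+1}$, and
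$\partial(\Sigma^2x)=px$ \cite[Proposition 13.3]{T1}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Suppose first that $f\in\pi_m(S^3)$ satisfies $f\circ\alpha\neq0$. Composing $f$ with left
multiplication $S^3\to SO(4)$ gives a map $g$ with $\bar g=f$. Composing $f$ with the
covering $S^3\to SO(3)$ gives a map $g$ for which $\bar g$ is $f$ followed by the Hopf map.
The Hopf map is injective on homotopy groups. So $\bar g\circ\alpha\neq0$ for both $k=3$
and $k=2$. Allowing a further factor $S^r$, Proposition \ref{construct} gives examples for
every $l$ with $2p-2\leq l\leq m-3$, provided that $n$ is odd when $p=2$.

Let $p=2$. By (a), we may take $f=\mu_{8i+1}\circ\eta\in\pi_{8i+5}(S^3)$. Then $n=4i+3$ is
odd. As $i$ is arbitrary, every $l\geq2$ occurs.

Let $p$ be odd. Let $x\in\pi_{2p-1+2b}(S^{2p-1})$ be a desuspension of $\beta_1$, composed
on the right with $\beta_1\in\pi_{2p-1+2b}(S^{2p-1+b})$. The second factor is in the stable
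range and has order $p$, so $px=0$. By (c), there is $f\in\pi_m(S^3)$ with $m=2p+1+2b$ and
$H(f)=\Sigma^2x$. Since $\alpha$ is a suspension, $H(f\circ\alpha)=\Sigma^2x\circ\alpha$.
This stabilizes to $\pm\alpha_1\beta_1^2\neq0$. We obtain examples for
$2p-2\leq l\leq2p-2+2b$, and in particular for $2p-2\leq l\leq4p-3$.

For $l\geq4p-2$, write $l=j+k$ or $l=j+k+3$ with $k$ odd and $k\geq2p-1$. As $k$ is odd,
there is a map $S^k\to SO(k+1)$ whose projection to $S^k$ has degree $2$. Let $g$ be its
composite with $\beta_1\in\pi_{k+b}(S^k)$, so that $m=k+b$ is odd. Then $\bar g\circ\alpha$
stabilizes to $\pm2\alpha_1\beta_1\neq0$. Since $b\geq2p+2$, we have
$l\leq j+k+3\leq m-3=2n-4$. Proposition \ref{construct} applies, with a factor $S^3$ in the
second case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If $p\leq\frac12l+1$, apply Theorem \ref{sharp}(2). Otherwise $p$ is odd and $l\leq2p-3$.
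The only degree $i\equiv-2\bmod(2p-2)$ that can carry cohomology of $B$ is then $2p-4$. If
$l<2p-4$ this group is zero. If $l=2p-3$ it is isomorphic to $H_1(B;\Z_{(p)})=0$ by
Poincar\'e duality. Apply Theorem \ref{vanishing}(1).
\end{proof}

We end with a small example in which the failure can be seen directly.

\begin{example}[A twisted double]
Let $N$ be the principal $S^3$-bundle over $S^6$ with clutching map
$\eta^2\in\pi_5(S^3)$. Let $B$ be a fibre, with the trivial complex structure on its normal
bundle. Then $N_c\simeq S^3$ and $F\simeq S^5$, so \eqref{dec} would give
$\pi_6(\Nt)\cong\pi_6(S^3)\cong\Z/12$.

However, $\Nt$ is the pullback of $N$ along the collapse $\C P^3\to S^6$, and the composite
$S^7\to\C P^3\to S^6$ is $\eta$. So the boundary map $\pi_7(\C P^3)\to\pi_6(S^3)$ has image
generated by $\eta^3$, which has order $2$. As $\pi_6(\C P^3)=0$, we get
$\pi_6(\Nt)\cong\Z/6$.

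This manifold $N$ is a twisted double of $S^3\times D^6$. The integral decomposition stated
for twisted doubles in \cite[Example 1.8]{HT1} therefore needs a further hypothesis. Its
proof applies when the gluing map commutes with the projection to $B$ up to homotopy.
\end{example}

\end{document}
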